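\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{Diag}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\BV}{\mathbb V}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}

\title[Duality for weighted representation densities]{A Short Proof of Duality for Weighted Representation Densities with Iwahori Levels}
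\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the duality theorem of Cho, He, Lee and Zhang, which provides the correction terms in their Kudla--Rapoport conjecture at Iwahori level. We first write the Gauss integrals involved as monomials attached to a sequence of integers with steps $0,\pm1$. We then recognize the correction terms as the $q$-antiderivative of a single product, and the theorem follows by telescoping. Finally, we reprove their formula in dimension $2$ without evaluating either side.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kudla--Rapoport conjecture \cite{KR}, now a theorem of Li and Zhang \cite{LZ}, expresses intersection numbers of special divisors on a unitary Rapoport--Zink space of hyperspecial level as derivatives of representation densities. At other levels the derivative has to be corrected. For maximal parahoric levels, Cho \cite{Cho} found the correction by requiring invariance under the duality of Rapoport--Zink spaces; see \cite{CHZ}, \cite{Luo} for later developments. Cho, He, Lee and Zhang \cite{CHLZ} recently carried this out at Iwahori level. The purpose of this paper is to give an elementary proof of their duality theorem.

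To state it, let $F/F_0$ be an unramified quadratic extension of $p$-adic fields, with $p$ odd. Let $\pi$ be a uniformizer of $F_0$, and let $q$ be the cardinality of its residue field. Write $\CE_{2n}$ for the set of tuples of integers $-2n\le\beta_1\le\dots\le\beta_{2n}\le 2n$ whose entries have a common parity $\delta_\beta\in\{0,1\}$. To $\beta\in\CE_{2n}$ and a nonsingular hermitian matrix $B$ of size $2n$, one attaches a weighted representation density $W_\beta(B,r)$ and its derivative $W'_\beta(B)$ (Definitions \ref{def:W} and \ref{def:derivative}). The duality acts on $B$, written in $n\times n$ blocks, by
\[
B=\begin{pmatrix}B_{11}&B_{12}\\ B_{21}&B_{22}\end{pmatrix}
\longmapsto
B^{\vee}=\begin{pmatrix}\pi B_{22}&B_{21}\\ B_{12}&\pi^{-1}B_{11}\end{pmatrix}.
\]

Let $\alpha=(-2n+1,-2n+3,\dots,2n-1)$. Call $\beta\in\CE_{2n}$ \emph{symmetric} if $\beta_i=-\beta_{2n+1-i}$ for all $i$, and let $\CE_{2n,\alpha}$ be the set of symmetric $\beta$ for which $\alpha-\beta$ is nondecreasing. Put $m(\beta)=2n-1-\beta_{2n}$ and
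\[
c_m=\begin{cases}
(-1)^k\left(\dfrac1{q^{2k-1}+1}+\dfrac1{q^{2k}-1}\right)&\text{if }m=2k-1,\\[3mm]
(-1)^k\left(\dfrac1{q^{2k-2}-1}+\dfrac1{q^{2k-1}+1}\right)&\text{if }m=2k-2>0,\\[3mm]
0&\text{if }m=0.
\end{cases}
\]

\begin{theorem}[{\cite[Theorem 4.2]{CHLZ}}]\label{thm:main}
Let $n\ge1$, and set
\[
D(B)=q^{4n^2-2n}W'_\alpha(B)-\sum_{\beta\in\CE_{2n,\alpha}}q^{4n^2-2n\delta_\beta}\,c_{m(\beta)}\,W_\beta(B,0).
\]
Then $D(B)=D(B^\vee)$ for every nonsingular hermitian matrix $B$ of size $2n$ over $F$.
\end{theorem}

A symmetric $\beta$ has $\sum_i\beta_i=0$, so the coefficient of $W_\beta(B,0)$ is the constant $C_{\beta,2n-1-\beta_{2n}}$ of \cite{CHLZ}. Our $B^\vee$ is their $B^{\vee_n}$.

The proof in \cite{CHLZ}, which is the only one we know of, expands each density over the Iwahori orbits of hermitian matrices $Y$. It uses Hironaka's classification of these orbits \cite{Hi}, and the behavior of orbital Gauss sums and stabilizer volumes under duality \cite{Cho}. The resulting combinatorial identity is established through several bijections, a recursion, and an induction on $n$ with case distinctions.

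Our argument needs no orbits, and no induction on $n$. We attach to $Y$ integers $d_0,\dots,d_n$, defined as lengths of quotients of lattices. Consecutive ones differ by at most $1$, and duality reverses their order. Put $z_i=(-q)^{-d_i}$. Integrating row by row, we find that $D$ is the Fourier transform of
\[
z_0z_1^2\cdots z_{n-1}^2z_n\,\bigl(R(z_0)-d_0\bigr),
\]
where $R$ is a polynomial with
\[
R(-qT)-R(T)=\Bigl(1-\frac T{z_0}\Bigr)\Bigl(1-\frac T{z_n}\Bigr)\prod_{i=1}^{n-1}\Bigl(1-\frac{T^2}{z_i^2}\Bigr)-1.
\]
The product vanishes at every $z_i$, so $R(z_i)-d_i$ does not depend on $i$. Comparing $i=0$ with $i=n$ gives the theorem. The complete proof is in Sections \ref{sec:densities} and \ref{sec:duality}, and it uses no result of the papers cited above.

The conjecture of \cite{CHLZ} identifies a constant multiple of $D(B)$ with an intersection number, and it has variants for the other Iwahori level spaces. We make no claim about it in general. The variant for the space $\CN_2^{[0,2]}$ is proved in \cite{CHLZ} by computing both sides. In Section \ref{sec:two}, where the notation is recalled, we deduce it from the hyperspecial case by showing that both sides satisfy the same three-term relation.

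\begin{theorem}[{\cite[Section 5]{CHLZ}}]\label{thm:two}
Assume that $F_0/\mathbb Q_p$ is unramified. Let $x,y$ be a basis of the space of special homomorphisms of $\CN_2^{[0,2]}$, with Gram matrix $B$. Then
\[
\CY_0(x)\cdot\CY_j(y)=\frac{q^7}{q^2-1}\,W'_{(0,j)}(B)\qquad\text{for }j=0,2.
\]
\end{theorem}

Several ingredients come from earlier work. The constants $c_m$ are due to \cite{CHLZ}. The involution $Y\mapsto Y^\wedge$, and the plan of proving duality one $Y$ at a time, are taken from \cite{Cho} and \cite{CHLZ}. Lemmas \ref{lem:stable} and \ref{lem:gauss} are standard; compare \cite{Hi} and \cite[\S2]{Ho}. The operation producing $R$ is, up to normalization, Jackson's $q$-integral \cite{Ja}. What we add is the sequence $(d_i)$, the product above, and the telescoping. The functional equations of \cite{HLSYZ} concern a different symmetry of densities, namely $X\leftrightarrow X^{-1}$.

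\subsection*{Notation}
\begin{enumerate}
\item We write $^*$ for the conjugation of $F/F_0$, and $\psi$ for an additive character of $F_0$ with conductor $O_{F_0}$. Lengths are lengths of $O_F$-modules.
\item $V_m(F)$ is the space of hermitian matrices of size $m$. We put $\langle Y,B\rangle=\Tr(YB)$ and $A[U]={}^tU^*AU$.
\item Haar measures on spaces of vectors and matrices give volume $1$ to the integral points.
\end{enumerate}

\section{Weighted representation densities}\label{sec:densities}

\subsection{Definitions}
In this subsection, we recall the densities of \cite[Definition 2.1]{CHLZ} in even dimension and settle their convergence.

\begin{definition}\label{def:W}
Let $\beta\in\CE_{2n}$, $\delta=\delta_\beta$ and $r\in\mathbb Z_{\ge0}$.
\begin{enumerate}
\item Let $J_m$ be the antidiagonal $m\times m$ matrix with antidiagonal entries $1$, and put
\[
A_\delta^{[r]}=\diag(1_\delta,\ \pi^{-1}J_{2n-\delta},\ 1_{2r}).
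\]
\item For $t\equiv\delta\pmod 2$ with $|t|\le2n$, let $\Lambda_t\subset F^{2n}$ be the lattice of columns whose first $n+(t+\delta)/2$ entries lie in $O_F$ and whose other entries lie in $\pi O_F$.
\item Let $\CM_\beta^{[r]}$ be the set of $(2n+2r)\times2n$ matrices whose $j$-th column lies in $\Lambda_{\beta_j}\oplus O_F^{2r}$ for every $j$.
\item For $Y,B\in V_{2n}(F)$ with $B$ nonsingular, put
\[
\CF_\beta(Y,r)=\int_{\CM_\beta^{[r]}}\psi\bigl(\langle Y,A_\delta^{[r]}[U]\rangle\bigr)\,dU,
\qquad
W_\beta(B,r)=\int_{V_{2n}(F)}\CF_\beta(Y,r)\,\psi(-\langle Y,B\rangle)\,dY.
\]
\end{enumerate}
As usual, the last integral is the limit of the integrals over $\pi^{-k}V_{2n}(O_F)$ as $k\to\infty$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $\Omega\subset V_{2n}(F)$ be an $O_{F_0}$-lattice, with dual lattice $\Omega^\perp$ under $\langle\ ,\ \rangle$. If $\Omega$ contains a certain lattice depending only on $B$, then for all $\beta$ and $r$,
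\begin{equation}\label{eq:stable}
W_\beta(B,r)=\int_\Omega\CF_\beta(Y,r)\,\psi(-\langle Y,B\rangle)\,dY
=\frac{\vol\{U\in\CM_\beta^{[r]}\mid A_\delta^{[r]}[U]\in B+\Omega^\perp\}}{\vol(\Omega^\perp)}.
\end{equation}
\end{lemma}

\begin{proof}
The second equality holds for every $\Omega$, by orthogonality of characters. The compact group $K=1+\pi M_{2n}(O_F)$ preserves $\CM_\beta^{[r]}$ and its measure under right multiplication. Hence the image of this measure under $U\mapsto A_\delta^{[r]}[U]$ is $K$-invariant, as is the Haar measure of $V_{2n}(F)$. The orbit $B[K]$ is open, because the differential $g\mapsto{}^tg^*B+Bg$ is surjective. Two invariant measures on this orbit are proportional. So the last ratio in \eqref{eq:stable} is independent of $\Omega$ once $B+\Omega^\perp\subset B[K]$.
\end{proof}

\subsection{Gauss integrals}
In this subsection, we compute $\CF_\beta$ for symmetric $\beta$. Given a hermitian form $h$, possibly degenerate, and $O_F$-lattices $L,M$, put
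\[
d_h(L,M)=\operatorname{length}\bigl(L/\{u\in L\mid h(u,M)\subset O_F\}\bigr).
\]

\begin{lemma}\label{lem:gauss}\leavevmode
\begin{enumerate}
\item The mean of $\psi(h(u,v)+h(v,u))$ over $L\times M$ is $q^{-2d_h(L,M)}$. In particular, $d_h(L,M)=d_h(M,L)$.
\item The mean of $\psi(h(u,u))$ over $L$ is $(-q)^{-d_h(L,L)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The mean over $v$ is $1$ if $h(u,M)\subset O_F$, and $0$ otherwise.

(2) Since $F/F_0$ is unramified, $L$ has an orthogonal basis. It therefore suffices to show that $g(a)=\int_{O_F}\psi(auu^*)\,du$ equals $(-q)^{\min(0,\val a)}$ for $a\in F_0$. This is clear for $a\in O_{F_0}$. The norm maps $O_F^\times$ onto $O_{F_0}^\times$, so
\[
g(a)=q^{-2}g(\pi^2a)+(1+q^{-1})\int_{O_{F_0}^\times}\psi(at)\,dt.
\]
The last integral is $-q^{-1}$ if $\val a=-1$, and $0$ if $\val a\le-2$. The formula follows.
\end{proof}

\begin{definition}\label{def:d}
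For $0\le i\le 2n$, let $L_i=(\pi O_F)^i\oplus O_F^{2n-i}$, a lattice of row vectors. For $Y\in V_{2n}(F)$, put $h_Y(u,v)=\pi^{-1}uY\,{}^tv^*$ and
\[
d_i=d_i(Y)=d_{h_Y}(L_i,L_{2n-i}),\qquad z_i=(-q)^{-d_i}\qquad(0\le i\le n).
\]
\end{definition}

\begin{proposition}\label{prop:monomial}
For every $\beta\in\CE_{2n}$, we have $\CF_\beta(Y,r)=z_0^{2r}\CF_\beta(Y,0)$. If $\beta$ is symmetric, then
\[
q^{4n^2-2n\delta_\beta}\,\CF_\beta(Y,0)=z_0^{2n+\beta_1}\,z_n^{-\beta_n}\prod_{i=1}^{n-1}z_i^{\beta_{i+1}-\beta_i}.
\]
\end{proposition}

\begin{proof}
Let $\delta=\delta_\beta$ and $A=A_\delta^{[r]}$. The rows $U_k$ of $U\in\CM_\beta^{[r]}$ vary independently, and
\[
\langle Y,A[U]\rangle=\sum_{k,l}\pi A_{lk}\,h_Y(U_k,U_l).
\]
Each of the $\delta+2r$ rows belonging to the blocks $1_\delta$ and $1_{2r}$ ranges over $L_0$. Since $L_{2n}=\pi L_0$, we have $d_{\pi h_Y}(L_0,L_0)=d_0$. So each of these rows contributes a factor $z_0$, by Lemma \ref{lem:gauss}(2). This proves the first assertion.

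Now let $\beta$ be symmetric. For $\delta<k\le2n$, write $u_s=U_k$ with $s=2(k-n)-\delta-1$. The label $s$ runs over the integers with $|s|<2n$ and $s\not\equiv\delta\pmod2$, and these rows contribute $\sum_sh_Y(u_s,u_{-s})$ to $\langle Y,A[U]\rangle$. The $j$-th entry of $u_s$ is required to lie in $\pi O_F$ exactly when $\beta_j<s$. Thus $u_s$ ranges over $L_{i(s)}$, where $i(s)=\#\{j\mid\beta_j<s\}$. By symmetry, $i(-s)=2n-i(s)$.

We have $\vol(L_i)=q^{-2i}$. By Lemma \ref{lem:gauss}, each pair $(u_s,u_{-s})$ with $s<0$ therefore contributes a factor $q^{-4n}z_{i(s)}^2$. The row $u_0$, which is present only if $\delta=1$, contributes $q^{-2n}z_n$. There are $n-\delta$ negative labels, and the number of them with $i(s)=i$ is
\[
\frac{2n+\beta_1-\delta}2\quad(i=0),\qquad
\frac{\beta_{i+1}-\beta_i}2\quad(0<i<n),\qquad
\frac{-\beta_n-\delta}2\quad(i=n).
\]
Multiplying the factors gives the formula.
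\end{proof}

Put $X=(-q)^{-2r}$, so that $z_0^{2r}=X^{d_0}$. The function $d_0$ is bounded on $\Omega$, so \eqref{eq:stable} shows that $W_\beta(B,r)$ is a polynomial in $X$.

\begin{definition}\label{def:derivative}
We put $W'_\beta(B)=-\frac{d}{dX}W_\beta(B,r)\big|_{X=1}$. Thus, for $\Omega$ as in Lemma \ref{lem:stable},
\begin{equation}\label{eq:derivative}
W'_\beta(B)=-\int_\Omega d_0(Y)\,\CF_\beta(Y,0)\,\psi(-\langle Y,B\rangle)\,dY.
\end{equation}
\end{definition}

\section{Proof of the duality theorem}\label{sec:duality}

In this section, we prove Theorem \ref{thm:main}. Put
\[
w=\begin{pmatrix}0&1_n\\ \pi1_n&0\end{pmatrix},\qquad Y^\wedge=\pi^{-1}\,wY\,{}^tw.
\]
As $w^2=\pi$, the map $Y\mapsto Y^\wedge$ is a linear involution of $V_{2n}(F)$, and so it preserves the Haar measure. Also $B^\vee=\pi B[w^{-1}]$, whence
\begin{equation}\label{eq:pairing}
\langle Y^\wedge,B^\vee\rangle=\langle Y,B\rangle.
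\end{equation}

\begin{lemma}\label{lem:walk}
For $Y\in V_{2n}(F)$, the following statements hold.
\begin{enumerate}
\item $|d_{i+1}(Y)-d_i(Y)|\le1$ for $0\le i<n$.
\item $d_i(Y^\wedge)=d_{n-i}(Y)$ for $0\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By definition, replacing $L$ by a sublattice of colength one lowers $d_h(L,M)$ by $0$ or $1$. The same holds for $M$, by the symmetry of $d_h$. Hence each of $d_i$ and $d_{i+1}$ exceeds $d_{h_Y}(L_{i+1},L_{2n-i})$ by $0$ or $1$.

(2) We have $h_{Y^\wedge}(u,v)=h_Y(uw,\pi^{-1}vw)$, while $L_iw=L_{n+i}$ and $\pi^{-1}L_{2n-i}w=L_{n-i}$. So $d_i(Y^\wedge)=d_{h_Y}(L_{n+i},L_{n-i})=d_{n-i}(Y)$.
\end{proof}

Put $a_m=1/((-q)^m-1)$ for $m\ge1$, and $a_0=a_1$. The three cases in the definition of $c_m$ then read
\begin{equation}\label{eq:c}
c_m=-(-1)^{\lceil m/2\rceil}(a_m-a_{m+1})\qquad(m\ge0).
\end{equation}

\begin{definition}\label{def:QR}
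For $Y\in V_{2n}(F)$, we put $G=z_0z_1^2\cdots z_{n-1}^2z_n$ and
\[
Q(T)=\Bigl(1-\frac T{z_0}\Bigr)\Bigl(1-\frac T{z_n}\Bigr)\prod_{i=1}^{n-1}\Bigl(1-\frac{T^2}{z_i^2}\Bigr)=\sum_{m=0}^{2n}Q_mT^m,
\qquad
R(T)=\sum_{m=0}^{2n}a_mQ_mT^m.
\]
\end{definition}

\begin{lemma}\label{lem:integrand}
For $\Omega$ as in Lemma \ref{lem:stable}, we have
\[
D(B)=\int_\Omega G\cdot\bigl(R(z_0)-d_0\bigr)\,\psi(-\langle Y,B\rangle)\,dY.
\]
\end{lemma}

\begin{proof}
A symmetric $\beta$ lies in $\CE_{2n,\alpha}$ exactly when all its consecutive differences are $0$ or $2$. Hence
\[
\epsilon_i=1-\tfrac12(\beta_{i+1}-\beta_i)\qquad(1\le i\le n)
\]
defines a bijection from $\CE_{2n,\alpha}$ to $\{0,1\}^n$, under which $\alpha$ corresponds to $0$. We have $\epsilon_n=1+\beta_n$ and
\[
m(\beta)=2n-1+\beta_1=2(\epsilon_1+\dots+\epsilon_{n-1})+\epsilon_n,
\]
so $\sum_i\epsilon_i=\lceil m(\beta)/2\rceil$. In these terms, Proposition \ref{prop:monomial} says that
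\begin{equation}\label{eq:mu}
q^{4n^2-2n\delta_\beta}\CF_\beta(Y,0)=G\mu_\beta,
\qquad\text{where}\quad
\mu_\beta=\Bigl(\frac{z_0}{z_n}\Bigr)^{\epsilon_n}\prod_{i=1}^{n-1}\Bigl(\frac{z_0}{z_i}\Bigr)^{2\epsilon_i}.
\end{equation}
On the other hand, expanding all factors of $Q$ except the first gives
\[
Q(T)=\Bigl(1-\frac T{z_0}\Bigr)\sum_{\beta\in\CE_{2n,\alpha}}(-1)^{\lceil m(\beta)/2\rceil}\mu_\beta\Bigl(\frac T{z_0}\Bigr)^{m(\beta)}.
\]
One obtains $R(z_0)$ from $Q(T)$ by replacing each power $(T/z_0)^m$ with $a_m$. By \eqref{eq:c}, this yields
\[
R(z_0)=-\sum_{\beta\in\CE_{2n,\alpha}}c_{m(\beta)}\mu_\beta.
\]
By \eqref{eq:stable} and \eqref{eq:mu}, the correction terms of $D(B)$ thus contribute $G\,R(z_0)$ to the integrand. Since $\delta_\alpha=1$ and $\mu_\alpha=1$, the term $q^{4n^2-2n}W'_\alpha(B)$ contributes $-G\,d_0$, by \eqref{eq:derivative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
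Since $Q_0=1$, the definition of $a_m$ gives $R(-qT)-R(T)=Q(T)-1$. Every $z_i$ is a root of $Q$. If $d_j=d_i-1$, then $z_j=-qz_i$, and hence $R(z_j)=R(z_i)-1$. It follows that $R(z_i)-d_i=R(z_j)-d_j$ whenever $|d_i-d_j|\le1$. By Lemma \ref{lem:walk}(1),
\begin{equation}\label{eq:telescope}
R(z_0)-d_0=R(z_1)-d_1=\dots=R(z_n)-d_n.
\end{equation}

By Lemma \ref{lem:walk}(2), replacing $Y$ with $Y^\wedge$ reverses the sequence $d_0,\dots,d_n$. This does not change $G$, $Q$ or $R$. So \eqref{eq:telescope} shows that $\Phi(Y)=G\cdot(R(z_0)-d_0)$ satisfies $\Phi(Y^\wedge)=\Phi(Y)$.

Choose $\Omega$ so large that Lemma \ref{lem:stable} applies to both $(B,\Omega)$ and $(B^\vee,\Omega^\wedge)$. Lemma \ref{lem:integrand} and \eqref{eq:pairing} give
\[
D(B^\vee)=\int_{\Omega}\Phi(Y^\wedge)\,\psi(-\langle Y^\wedge,B^\vee\rangle)\,dY
=\int_\Omega\Phi(Y)\,\psi(-\langle Y,B\rangle)\,dY=D(B).\qedhere
\]
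\end{proof}

\begin{remark}
The last step of the proof in \cite{CHLZ} shows, by induction on $n$, that certain alternating sums vanish. Up to a nonzero factor, these sums are values of $\prod_{i=1}^{n-1}(1-T^2/z_i^2)$ at its roots.
\end{remark}

\section{Proof of the two-dimensional case}\label{sec:two}

In this section, we prove Theorem \ref{thm:two}. Hermitian matrices now have size $2$, and $F_0/\mathbb Q_p$ is unramified.

\subsection{Special cycles}
Let $\breve F$ be the completed maximal unramified extension of $F$. Let $\CN^{[0]}\simeq\operatorname{Spf}O_{\breve F}[[t]]$ be the Rapoport--Zink space of principally polarized hermitian formal $O_F$-modules of signature $(1,1)$. Its space of special homomorphisms $(\BV,h)$ is an anisotropic hermitian plane, so the determinant of any Gram matrix of a basis has odd valuation. For $0\ne y\in\BV$, let $\CZ(y)\subset\CN^{[0]}$ be the divisor on which $y$ lifts, and put $\val(y)=\val h(y,y)$.

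The space $\CN=\CN_2^{[0,2]}$ classifies lifts $\phi\colon H\to H'$ of a fixed isogeny between two such modules, with $\ker\phi\subset H[\pi]$ and $\phi^*\lambda_{H'}=\pi\lambda_H$. In the notation of \cite{CHLZ}, $H=X_0$ and $H'=X_2^\vee$. Recording $H$ or $H'$ gives maps $\pr,\pr'\colon\CN\to\CN^{[0]}$. The special cycles are
\[
\CY_0(y)=\pr^*\CZ(y),\qquad\CY_2(y)=(\pr')^*\CZ(\phi y),\qquad\text{where }\val(\phi y)=\val(y)+1.
\]
A dot denotes the intersection number, that is, the Euler characteristic of the derived tensor product of the structure sheaves.

We use the following three known facts, all of which are also used in \cite[Section 5]{CHLZ}.
\begin{enumerate}
\item[(a)] Serre's tensor construction \cite[\S6]{KR} identifies $(\CN,\pr,\pr')$ with the $\Gamma_0(\pi)$-correspondence on the Lubin--Tate space of height $2$. In particular, $\CN$ is regular, and $\pr,\pr'$ are finite and flat of degree $q+1$ (see \cite{Dr}, \cite{KM}, and also \cite{LRZ}).
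\item[(b)] The divisor $\CZ(y)$ is a sum of prime divisors, one for each $s\equiv\val(y)\pmod 2$ with $0\le s\le\val(y)$. They are finite and flat over $O_{\breve F}$, of degree $1$ if $s=0$ and of degree $q^s+q^{s-1}$ if $s>0$ (\cite[Proposition 8.1]{KR}, \cite[\S4.1]{LZ}).
\item[(c)] If $x,y$ is a basis of $\BV$ with Gram matrix $B$, then $\CZ(x)\cap\CZ(y)$ has finite length and
\[
\CZ(x)\cdot\CZ(y)=\frac{q^7}{(q+1)(q^2-1)}\,W'_{(0,0)}(B).
\]
\end{enumerate}
Fact (c) is the hyperspecial Kudla--Rapoport formula in rank two (\cite{KR} for $F_0=\mathbb Q_p$, \cite{LZ} in general). To match normalizations, note that $\Lambda_0$ is self-dual of volume $q^{-2}$. So $q^4W_{(0,0)}(B,r)$ is the classical density of representations of $B$ by $1_{2+2r}$. The formula divides its derivative by the density of $1_2$ by itself, which is $(1+q^{-1})(1-q^{-2})$.

The next statement is a form of the familiar Hecke relation among the quasi-canonical liftings of \cite{Gr}. Comparing degrees, as we do here, is also the method of \cite[Proposition 5.5]{CHLZ}.

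\begin{proposition}\label{prop:geometric}
If $\val(y)\ge-1$, then $\pr_*\CY_2(y)=\CZ(\pi y)+q\,\CZ(y)$.
\end{proposition}

\begin{proof}
Let $b=\val(y)$. Multiplication by $\pi$ on $H$ factors through $\phi$, so
\[
\pr^*\CZ(y)\le\CY_2(y)\le\pr^*\CZ(\pi y).
\]
By (a), the divisor $\pr_*\CY_2(y)$ lies between $(q+1)\CZ(y)$ and $(q+1)\CZ(\pi y)$. By (b), the degree of $\CZ(y)$ over $O_{\breve F}$ is $\sum_{i=0}^bq^i$, and $P=\CZ(\pi y)-\CZ(y)$ is a prime divisor of degree $(q+1)q^{b+1}$. Therefore
\[
\pr_*\CY_2(y)=(q+1)\CZ(y)+eP
\]
for some integer $e$. The left side has degree $(q+1)\deg\CZ(\phi y)=(q+1)\sum_{i=0}^{b+1}q^i$. This forces $e=1$.
\end{proof}

\subsection{The analytic side}
In this subsection, we prove the same relation for densities and conclude.

\begin{proposition}\label{prop:analytic}
Assume that $\val\det B$ is odd and that $B_{22}\in\pi^{-1}O_{F_0}$. Put $B^+=B[\diag(1,\pi)]$. Then
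\[
(q+1)\,W'_{(0,2)}(B)=W'_{(0,0)}(B^+)+q\,W'_{(0,0)}(B).
\]
\end{proposition}

\begin{proof}
Fix $r$, and consider the self-dual lattice $\Lambda=\Lambda_0\oplus O_F^{2r}$. The number of isotropic lines $\ell$ in the hermitian space $\Lambda/\pi\Lambda$ is
\[
\nu=\frac{(q^{2r+2}-1)(q^{2r+1}+1)}{q^2-1}.
\]
For each of them, put $M_\ell=\{v\in\pi^{-1}\Lambda\mid\pi v\bmod\pi\Lambda\in\ell\}$. One of these lattices is $\Lambda_2\oplus O_F^{2r}$. The unitary group of $\Lambda$ permutes them transitively, by Witt's theorem and Hensel's lemma.

A vector of $\Lambda$ lies in every $M_\ell$. A vector of $\pi^{-1}\Lambda\setminus\Lambda$ with norm in $\pi^{-1}O_{F_0}$ lies in exactly one. So, on vectors with norm in $\pi^{-1}O_{F_0}$,
\[
\sum_\ell\mathbf 1_{M_\ell}=\mathbf 1_{\pi^{-1}\Lambda}+(\nu-1)\mathbf 1_\Lambda.
\]
Take $\Omega$ large. Evaluate this identity at $v$, and integrate over the pairs $(u,v)$ with $u\in\Lambda$ and Gram matrix in $B+\Omega^\perp$. The substitution $v\mapsto\pi v$ multiplies volumes of pairs by $q^{-4r-4}$, and volumes of Gram matrices by $q^{-4}$. Hence \eqref{eq:stable} gives
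\[
\nu\,W_{(0,2)}(B,r)=q^{4r}\,W_{(0,0)}(B^+,r)+(\nu-1)\,W_{(0,0)}(B,r).
\]
This holds for all $r\ge0$, so it is an identity of Laurent polynomials in $X=q^{-2r}$. At $X=1$ we have $\nu=q+1$. Moreover, all three densities vanish there, because $\val\det A_0^{[0]}$ is even while $\val\det B$ and $\val\det B^+$ are odd. Differentiating at $X=1$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By (a) and the projection formula, $\CY_0(x)\cdot\CY_0(y)=(q+1)\,\CZ(x)\cdot\CZ(y)$. With (c), this settles the case $j=0$, in the same way as in \cite{CHLZ}.

Let $j=2$. If $\val(y)\le-2$, then $\CY_2(y)$ is empty. Also $W_{(0,2)}(B,r)=0$ for all $r$ by \eqref{eq:stable}, since every vector of $\Lambda_2\oplus O_F^{2r}$ has norm in $\pi^{-1}O_{F_0}$. So both sides vanish.

Assume that $\val(y)\ge-1$. The Gram matrix of $x,\pi y$ is $B^+$. The projection formula and Proposition \ref{prop:geometric}, followed by (c) and Proposition \ref{prop:analytic}, give
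\begin{align*}
\CY_0(x)\cdot\CY_2(y)&=\CZ(x)\cdot\CZ(\pi y)+q\,\CZ(x)\cdot\CZ(y)\\
&=\frac{q^7}{(q+1)(q^2-1)}\bigl(W'_{(0,0)}(B^+)+q\,W'_{(0,0)}(B)\bigr)
=\frac{q^7}{q^2-1}\,W'_{(0,2)}(B).\qedhere
\end{align*}
\end{proof}

\end{document}
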